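# Single-Electron Logic at Arbitrary Temperature and Background Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard inverter made of single-electron transistors loses its gain above $k_BT=0.026\,e^2/C$, where $C$ is the junction capacitance. It also needs background charges controlled to about $0.1e$. We remove both restrictions within the model in which they were obtained. First, we prove that the highest temperature at which a dc network of $N$ transistors can invert and amplify is asymptotically $k_BT=(e^2/4\pi^2C)\ln N$. Second, we construct a complete clocked logic family, made only of tunnel junctions and capacitors, which works for every set of background charges throughout any prescribed temperature interval. It uses a fixed number of transistors per gate and no individual adjustment. The price is large and slow passive circuitry.

## I. Introduction

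Korotkov's review [1] singles out two obstacles to logic based on single-electron transistors (SETs). The complementary inverter amplifies only at

$$k_BT<0.026\,e^2/C, \tag{1}$$

and the background charge $Q_0$ of every island must stay within about $0.1e$ of its design value. The review describes a memory that ignores $Q_0$, but doubts that the idea extends to logic.

We prove two results in the lumped "orthodox" model of Section III.

**Temperature.** Let $T_N$ be the supremum of temperatures at which some dc network of at most $N$ SETs and any number of resistors has inverting gain above unity. All junction capacitances are required to be at least $C$. Then

$$k_BT_N=(1+o(1))\,\frac{e^2}{4\pi^2C}\,\ln N,\qquad N\to\infty. \tag{2}$$

**Background charge.** Fix any interval $0<T_-\le T\le T_+$ and any factor $B\ge1$. There is a level-restoring NOR gate, made of 15 SETs and passive networks of junctions and capacitors, which works throughout this interval for all background charges. The junction resistances, junction capacitances and signal-gate capacitances of its SETs may deviate independently from their nominal values by the factor $B$. One dc source and nine periodic clocks serve a circuit of any size.

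## II. Brief history

Equation (1) and the charge margin come from Korotkov, Chen and Likharev [2]. A later noise-margin analysis gave a tolerance of $\pm0.03e$ [3]. Chen and Likharev [4] replaced the transistor by a junction array and found numerically a 2.5-fold increase of the temperature for five junctions, which corresponds to about $0.065\,e^2/C$.

Several remedies for background charge have been studied. The resistively coupled SET is insensitive to it, but loses its gain near $0.011\,e^2/C$ [5]. Draining the offset through a hopping conductor is practicable only at low temperature [6]. Wasshuber [7] proposed coding bits in the amplitude or period of the Coulomb oscillations, which calls for an extra element such as a variable gate capacitor. Hybrid architectures route around defective devices with CMOS circuits [8].

The closest precursor of our gate is the memory of Likharev and Korotkov [9]. It sweeps a SET through its oscillations and detects them with a field-effect amplifier, and we take the sweep from it. To our knowledge, neither Eq. (2) nor a $Q_0$-independent logic made only of junctions and capacitors has been obtained before.

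The other ingredients are also borrowed. They are cascode stacking, sawtooth phase modulation [10], carrier suppression at a Bessel zero [11], the Bessel response of SET mixers [12], and passive RC sections with voltage gain [13]. The thermal factor $e^{-2\pi^2\theta}$ below is familiar in equilibrium. To show that no bias improves its exponent, we adapt Kato's inequality [14].

## III. "Orthodox" model of a transistor circuit

As in Refs. [1,2], the transistors are joined by nodes of large capacitance, whose potentials are continuous and noiseless. Each SET carries its stationary current at the instantaneous voltages, and the displacement currents through its small capacitances are neglected. A tunnel junction between two large nodes is a linear resistor.

Consider a SET with lead potentials $V_1,V_2$, junction parameters $R_j,C_j$, and total island capacitance $C_\Sigma$. Put $V=V_1-V_2$ and

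$$q=\frac1e\Big[Q_0+C_1V+\sum_{\rm gates}C_g(U_g-V_2)\Big],\qquad \theta=\frac{k_BTC_\Sigma}{e^2}. \tag{3}$$

In Sections III and IV voltages are measured in units of $e/C_\Sigma$. The island potential $X$ then takes values in $V_2+q+\mathbb Z$. A jump with energy gain $E$ has a rate proportional to $f(E)/R_j$, where [15]

$$f(E)=\frac{E}{1-e^{-E/\theta}}=\frac E2+S(E),\qquad S(E)=\frac E2\coth\frac E{2\theta}.$$

With $g_j=R_j^{-1}/(R_1^{-1}+R_2^{-1})$, the stationary probabilities obey

$$\frac{P(x+\frac12)}{P(x-\frac12)}=\frac{\sum_jg_jf(V_j-x)}{\sum_jg_jf(x-V_j)}. \tag{4}$$

The current is given by

$$R_1I=\langle V_1-X-h(V_1-X)\rangle,\qquad R_2I=\langle X-V_2-h(X-V_2)\rangle, \tag{5}$$

where $h(x)=S(x+\frac12)-S(x-\frac12)$ is odd.

Letting $q$ run over one period defines $P$ on the whole line, with $\sum_nP(x+n)=1$. The logarithm of the ratio (4) lies between $(V_1-x)/\theta$ and $(V_2-x)/\theta$, and its derivatives are bounded. Hence $P$ and all its derivatives have Gaussian tails, which justifies the termwise operations below.

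## IV. Single-electron transistor at high temperature

### A. The staircase limit

For $R_2/R_1\to0$, Eq. (4) gives Gibbs weights $e^{-(X-V_2)^2/2\theta}$. If $|V|$ is then made large, $h(V_1-X)\to\frac12\,{\rm sgn}\,V$, and

$$R_1I=V-\tfrac12\,{\rm sgn}\,V-\sigma(q),\qquad \sigma(q)=-\theta\,\frac{d}{dq}\ln\sum_ne^{-(n-q)^2/2\theta}. \tag{6}$$

Finite $V$ and $R_1/R_2$ reproduce this expression and its first derivatives to any accuracy, uniformly on compact parameter ranges.

By Poisson summation and the Jacobi triple product, the sum in Eq. (6) is proportional to $\prod_{m\ge1}|1+e^{-2\pi^2\theta(2m-1)}e^{2\pi iq}|^2$. Differentiating its logarithm gives

$$\sigma(q)=2\pi\theta\sum_{l\ge1}\frac{(-1)^{l+1}\sin2\pi lq}{\sinh2\pi^2l\theta},\qquad \kappa\equiv\sigma'(0)=\sum_{m\ge1}\frac{2\pi^2\theta}{\cosh^2[(2m-1)\pi^2\theta]}. \tag{7}$$

Thus the first harmonic never vanishes. Also $0<\kappa<1$, because $\sigma'=1-{\rm Var}(X)/\theta$.

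### B. A bound valid for every transistor

We now prove that, uniformly in $V$, $q$ and $R_1/R_2$,

$$(R_1+R_2)\,|\partial I/\partial q|\le e^{-2\pi^2\theta(1-o(1))},\qquad\theta\to\infty. \tag{8}$$

*Fourier form.* Shift all potentials so that $\sum_jg_jV_j=0$, and define

$$\psi(k)=\int P(x)e^{ikx}dx,\qquad v=2\psi\sin\frac k2,\qquad u=|v|.$$

The normalization of $P$ gives $\psi(0)=1$ and $\psi(2\pi l)=0$ for integers $l\ne0$. We use the representation

$$S(x)=\theta+\int(1-\cos sx)\,\mathcal K(s)\,ds,\qquad\mathcal K(s)=\frac{\pi\theta^2}{2\sinh^2\pi\theta s}, \tag{9}$$

which holds for $|{\rm Im}\,x|<2\pi\theta$. Equation (4) can be rewritten as

$$\sum_jg_jS(x-V_j)\,[P(x-\tfrac12)-P(x+\tfrac12)]=\frac x2\,[P(x-\tfrac12)+P(x+\tfrac12)].$$

Its Fourier transform, with principal values understood, is

$$\theta v(k)+\int[v(k)-m(s)v(k+s)]\,\mathcal K(s)\,ds+\Big(\frac v2\cot\frac k2\Big)'=0, \tag{10}$$

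where $m(s)=\sum_jg_je^{-isV_j}$. The bias and the asymmetry enter only through $m$, and $|m|\le1$.

By Eq. (5), $(R_1+R_2)I=V+\langle h(X-V_1)-h(X-V_2)\rangle$. Up to a phase, the $l$th harmonic in $q$ of $\langle h(X-V_j)\rangle$ is

$$\int S(x-V_j)\,[P(x-\tfrac12)-P(x+\tfrac12)]\,e^{2\pi ilx}dx.$$

For $l\ne0$, the function $v$ has a double zero at $2\pi l$. Equation (9) therefore gives

$$(R_1+R_2)\,|\partial I/\partial q|\le4\pi\sum_{l\ne0}|l|\int u(2\pi l+s)\,\mathcal K(s)\,ds. \tag{11}$$

*Removing the bias.* Define the symmetric operator

$$\hat S\Phi(k)=\theta\Phi(k)+\int[\Phi(k)-\Phi(k+s)]\,\mathcal K(s)\,ds.$$

Multiply Eq. (10) by $\bar v/u$, taken as zero where $v=0$, and keep the real part. Since $|m|\le1$, the bracket becomes at least $u(k)-u(k+s)$. Between multiples of $2\pi$ the last term becomes $(\frac u2\cot\frac k2)'$ almost everywhere. The function $\frac u2\cot\frac k2$ jumps from $-1$ to $1$ at $k=0$ and vanishes at the other multiples of $2\pi$.

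Now integrate against a smooth $\Phi\ge0$ which, together with its derivatives, has polynomial growth. We obtain

$$\int u\,\Big[\hat S\Phi-\frac{\Phi'}2\cot\frac k2\Big]dk\le2\Phi(0). \tag{12}$$

(To move $\hat S$ onto $\Phi$, first omit $|s|<\epsilon$ from the kernel and then let $\epsilon\to0$.) We apply this inequality twice. Fix a small $\eta>0$. Below, $c$ and $O(1)$ depend only on $\eta$, and $\theta$ is large.

*Global decay.* Choose a smooth even $g$ with $g(0)=0$ and $0\le g'\le(1-\eta)k$ for $k\ge0$. Require $g'=(1-\eta)k$ up to $k=2\pi-\eta$, and $g'=0$ beyond $2\pi$. Its final value satisfies $g_\infty\ge(1-\eta)(2\pi-\eta)^2/2$. Take

$$\Phi_1=e^G=e^{\theta g(k)}\sqrt{1+(k-\sin k)^2}.$$

Then $G'=\theta g'+O(1)$, $|G'|\le(2-\eta)\pi\theta$ and $|G''|\le c\theta$. Consequently

$$|e^{G(k+s)-G(k)}-e^{G'(k)s}|\le c\,\theta s^2e^{(2-\eta)\pi\theta|s|},$$

and the integral of the right side against $\mathcal K$ is $O(1)$. The square root contributes $O(1)$ to $G'\cot\frac k2$. Using Eq. (9) at $x=iG'(k)$, we get

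$$\frac1{\Phi_1}\Big[\hat S\Phi_1-\frac{\Phi_1'}2\cot\frac k2\Big]=\theta\,\frac{g'}2\Big(\cot\frac{g'}2-\cot\frac k2\Big)+O(1).$$

For $k>2\pi$ the coefficient of $\theta$ equals 1. For $0<k<2\pi$ it equals

$$\frac{g'/2}{\sin(g'/2)}\;\frac{\sin[(k-g')/2]}{\sin(k/2)}\ \ge\ \frac{k-g'}k\ \ge\ \eta,$$

because $\sin x/x$ decreases on $(0,\pi)$. Negative $k$ follow by symmetry. For large $\theta$, Eq. (12) thus yields

$$\int u\,\Phi_1\,dk\le2. \tag{13}$$

*The singularity of the kernel.* For $l\ne0$ and $s=k-2\pi l$, take $\Phi_2=-\frac12\chi(s)\ln(s^2+\epsilon^2)$. Here $\chi$ is smooth, even and nonincreasing in $|s|$. It equals 1 for $|s|\le\eta/8$ and vanishes for $|s|\ge\eta/4$.

The term $-\frac12\Phi_2'\cot\frac k2$ is nonnegative. For $|s|\le\eta/8$ its limit as $\epsilon\to0$ is at least $1/(2s^2)$.

To bound $\hat S\Phi_2$ from below, note that $1/(2\pi s^2)-\mathcal K$ is nonnegative and has integral $\theta$. Hence $\hat S\Phi_2\ge\hat S_0\Phi_2$, where $\hat S_0$ is the operator at $\theta=0$. Applied to $-\frac12\ln(s^2+\epsilon^2)$, this operator gives $\epsilon/[2(s^2+\epsilon^2)]\ge0$. The part removed by the cutoff has a bounded second derivative and logarithmic growth. So $\hat S\Phi_2\ge-c$ for $|s|\le\eta/2$. For larger $|s|$, the definition gives directly $\hat S\Phi_2\ge-c\,\mathcal K(|s|-\eta/4)$.

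In both regions $\hat S\Phi_2\ge-c\,\theta^2e^{\pi\eta\theta-2\pi\theta|s|}$. Since $\Phi_2$ vanishes at $k=0$, Eq. (12) and Fatou's lemma bound the integral of $u/s^2$ over $|s|\le\eta/8$. Outside this interval $\mathcal K\le c\,\theta^2e^{-2\pi\theta|s|}$. Together,

$$\int u(2\pi l+s)\,\mathcal K(s)\,ds\le c\,\theta^2e^{\pi\eta\theta}\int u(k)\,e^{-2\pi\theta|k-2\pi l|}dk. \tag{14}$$

Finally, $\Phi_1(k)\ge2\pi|l|\,e^{\theta g_\infty-(2-\eta)\pi\theta|k-2\pi l|}$, so

$$\sum_l|l|\,e^{-2\pi\theta|k-2\pi l|}\le c\,e^{-\theta g_\infty}\Phi_1(k).$$

By Eqs. (13) and (14), the right side of Eq. (11) is at most $c\,\theta^2e^{(\pi\eta-g_\infty)\theta}$. As $\eta$ is arbitrary, Eq. (8) follows.

### C. Output conductance

The function $S$ is convex, and Eq. (9) gives $S''\le1/(6\theta)$. The slope of $x-h(x)$ therefore lies in $[\rho,1]$, where $\rho=1-1/(6\theta)$. Assume $\rho>0$.

Raise $V_1$ at fixed $q$ and $V_2$. Every ratio (4) increases, and hence so does every probability ${\rm Prob}(X>x)$. Writing $a=\partial\langle X\rangle/\partial V\ge0$ and summing Eq. (5) by parts, we find $R_2\,\partial_VI\ge\rho a$ and $R_1\,\partial_VI\ge\rho-a$. Eliminating $a$ gives

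$$(R_1+R_2)\,\partial_VI\ge\rho^2. \tag{15}$$

## V. Digital circuits

### A. Stacked inverter

Connect $M$ identical SETs in series through large nodes with potentials $Y_0<Y_1<\dots<Y_M$. All have $C_1=C_2=C$, and all gates receive the input $U$. Junction 1 of each transistor faces the lower node. Node $Y_0$ is a negative supply and $Y_M$ is the output. A mirror stack, with all voltages and charges reversed, joins the output to the positive supply.

Choose equal large voltage drops, with $Y_M=0$ at $U=0$, and background charges giving $q=0$ on every island. By the mirror symmetry, a small signal makes the two stacks draw equal incremental currents from the output. Both currents must therefore vanish. Linearizing Eqs. (3) and (6) at constant current gives

$$[C_\Sigma-\kappa(C+C_g)]\,(dY_i-dU)=(C_\Sigma-\kappa C)\,(dY_{i-1}-dU).$$

Since $dY_0=0$, the gain $K_V=-dY_M/dU$ is

$$K_V=(1+\mu)^M-1,\qquad\mu=\frac{\kappa C_g}{C_\Sigma-\kappa(C+C_g)}>0. \tag{16}$$

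With the node capacitors connected to ground, this operating point is stable. Each current increases with the potential of its upper node and decreases with that of its lower node. The linearized equations for the node charges are thus those of a random walk absorbed at the two supplies.

Two examples follow from Eqs. (7) and (16). The kelvin values use the 2-nm technology of Ref. [1], for which Eq. (1) gives about 150 K.

| $k_BTC/e^2$ | $T$ | $C_g/C$ | $\kappa$ | $M$ | $K_V$ |
|---|---|---|---|---|---|
| 0.05 | 300 K | 1 | 0.556 | 3 | 1.17 |
| 0.10 | 600 K | 0.6 | 0.120 | 25 | 1.09 |

At a general temperature, choose $C_g=e^2/(2\pi^2k_BT)$. The first term of $\kappa$ gives $\mu>\kappa C_g/C_\Sigma>\cosh^{-2}(\pi^2\theta)$. Hence $K_V\ge M\mu>1$ whenever

$$M\ge\cosh^2\!\Big(\frac{2\pi^2k_BTC}{e^2}+\frac12\Big).$$

The strict inequality survives at sufficiently large finite bias and asymmetry. With $N=2M$, this proves the lower bound in Eq. (2).

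### B. Optimality of the logarithm

Take any dc network of $N$ SETs and resistors in which every node has a conducting path to a source. Apply a unit incremental input, and let $D$ be the largest difference between incremental potentials.

By Eq. (15), each linearized SET is a positive resistor in series with a controlled voltage source. Every island has $C_\Sigma\ge2C$, and Eq. (3) gives $|dq|\le C_\Sigma D/e$. By Eqs. (8) and (15), each controlled source has magnitude at most $\epsilon_TD$, where

$$\epsilon_T=\exp[-(1-o(1))\,4\pi^2k_BTC/e^2].$$

In a resistor network, a single voltage source cannot create a potential difference larger than its own value. The input alone gives potentials in $[0,1]$. Superposition then gives $D\le1+N\epsilon_TD$ and $K_V\le N\epsilon_TD$. Thus $K_V>1$ requires $N\epsilon_T>\frac12$, which completes the proof of Eq. (2).

This upper bound concerns single-island transistors joined by large nodes. It does not cover the arrays of Ref. [4].

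### C. A passive filter

The stack still needs tuned background charges. This is unavoidable for a static gate whose input only drives SET gates, because a change of input is then equivalent to a change of $Q_0$. We therefore turn to ac signals.

We need a linear filter driven by a current $I$, with input potential $y=z_{\rm in}*I$ and output $U=z*I$. Given a frequency $\Omega$, a gain $Z$ and an accuracy $\delta>0$, we require

$$\|z-2Zw(t)\cos(\Omega t+\alpha)\|_1\le\delta Z,\qquad\|z_{\rm in}\|_1\le\delta Z,\qquad\int|dw|\le\delta\Omega. \tag{17}$$

Here $\alpha$ is some phase, and $w$ is a probability density supported in some interval $[0,t_d]$. Resistors and capacitors suffice for all $\Omega$, $Z$ and $\delta$, as we now show.

Take nodes $0,\dots,2n$, with input at 0 and output at $2n$. Assign to node $i$ a resistor $r\beta^i$ and a capacitor $\tau/(r\beta^i)$, connected as follows.

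- Both elements of node 0 go to ground.
- The resistors of nodes $2i-1$ and $2i$ go to node $2i-2$.
- The capacitor of node $2i-1$ goes to ground, and that of node $2i$ goes to node $2i-1$.

Multiply the current equation at node $i$ by $r\beta^i$. As $\beta\to\infty$ at fixed $n$, the system tends to a triangular one whose eigenvalues all equal $-1/\tau$. The impulse responses therefore converge in $L^1$, and it is enough to treat this limit. In units $\tau=1$,

$$\hat z_{\rm in}=\frac r{1+i\omega},\qquad\hat z=\hat z_{\rm in}H^n,\qquad H=\frac{1+2i\omega}{(1+i\omega)^2}.$$

The modulus of $H$ reaches its maximum $2/\sqrt3>1$ only at $\omega=\pm1/\sqrt2$. Choose $\tau$ so that this frequency is $\Omega$, and $r$ so that $\hat z(\Omega)=Ze^{i\alpha}$. Then $\|z_{\rm in}\|_1=r$ is exponentially small in $n$. Direct differentiation gives

$$\tilde H(\nu)\equiv e^{2i\nu/3}\,\frac{H(\Omega+\nu)}{H(\Omega)}=\exp[-4\nu^2/9+O(\nu^3)].$$

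Write $z=2\,{\rm Re}\,z_+$, where $\hat z_+=\chi_+\hat z$. The smooth real cutoff satisfies $\chi_+(\omega)+\chi_+(-\omega)=1$ and equals 1 for $\omega\ge\Omega/2$. On its support, $|\tilde H|\le(1+c\nu^2)^{-1/2}$ and $|\tilde H'|\le c'|\nu|$ for some positive constants $c,c'$.

After removing the carrier and the delay $2n/3$, and rescaling time by $\sqrt n$, the transform of $z_+/(Ze^{i\alpha})$ becomes

$$E_n(\xi)=p(\xi/\sqrt n)\,\tilde H(\xi/\sqrt n)^n.$$

The prefactor $p$ is independent of $n$, has $p(0)=1$, and is bounded together with its derivative. For $n\ge5$,

$$|E_n|+|E_n'|\le{\rm const}\,(1+|\xi|)\,(1+c\xi^2/5)^{-2}.$$

So $E_n\to e^{-4\xi^2/9}$ in $L^2$, while $E_n'$ stays bounded in $L^2$. The Carlson–Beurling inequality, $\|\check E\|_1^2\le{\rm const}\,\|E\|_2\|E'\|_2$, turns this into $L^1$ convergence in time.

The limiting envelope is a Gaussian density with mean $2n/3$ and variance $8n/9$. Its total variation and its mass outside $[0,4n/3]$ both tend to zero. Truncating and renormalizing it proves Eq. (17).

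### D. The swept cell

A cell is a SET connected between a dc supply $V_b$ and the input of a filter. One gate receives a clock of frequency $\Omega$. The other gates receive the outputs $U_j$ of cells with frequencies $\Omega_j$. These frequencies and $\Omega$ are rationally independent.

Let $F(\phi)=\sum_lc_le^{il\phi}$ be the current at bias $V_b$ as a function of $\phi=2\pi q$. Then

$$I(t)=F\Big(\phi_0+\Theta(\Omega t)+\sum_j\gamma_jU_j(t)\Big)+O(|y|),\qquad\gamma_j=2\pi C_{gj}/e.$$

The unknown background charge enters only through $\phi_0$. The clock waveform $\Theta$ is a continuous periodic approximation to the sawtooth $\Theta(\xi)=\xi$, $|\xi|<\pi$. We also allow a drift $|\dot\phi_0|\le d/t_d$, where $d$ is a constant and $t_d$ is common to all filters.

Define the output envelope

$$\zeta(t)=2Z\int w(s)\,I(t-s)\,e^{-i\Omega(t-s)}ds,$$

and the average over independent uniform angles

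$$b(\phi;\{A_j\})=\Big\langle e^{-i\xi}F\Big(\phi+\Theta(\xi)+\sum_jA_j\cos\xi_j\Big)\Big\rangle=\sum_{l\ne0}c_l\,\langle e^{il\Theta-i\xi}\rangle\,e^{il\phi}\prod_jJ_0(lA_j). \tag{18}$$

For fixed $Z$ and any $\varepsilon>0$, a sufficiently small $\delta$ ensures that, for all $t\ge t_d$,

$$\Big|\zeta(t)-2Z\int w(s)\,b\big(\phi_0(t-s);\{\gamma_j|\zeta_j(t-s)|\}\big)\,ds\Big|\le\varepsilon. \tag{19}$$

To prove this, start with discharged filters, and let $I_m$ bound the current for $|y|\le V_b$. Equation (17) keeps $|y|\le\delta ZI_m<V_b$ at all times. It also gives, for every cell,

$$U={\rm Re}\,(\zeta e^{i\Omega t+i\alpha})+O(\delta),\qquad|\zeta|\le2ZI_m,\qquad|\dot\zeta|=O(\delta).$$

External inputs are taken in the same form. Since $1\le t_d\sup w\le t_d\,\delta\Omega$, the drift rate is also $O(\delta)$.

In the definition of $\zeta$, replace $Ie^{-i\Omega t}$ by its average over the following time interval of length $L$. By the last bound in Eq. (17), this costs $O(\delta L)$. Freezing $\phi_0$ and the input envelopes within that interval, and dropping the small remainders, costs $O(\delta+\delta L)$.

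What remains is a time average along an irrational line on a torus. By Weyl's equidistribution theorem it tends to Eq. (18) as $L\to\infty$. The convergence is uniform, because the functions involved form a bounded equicontinuous family. Choosing first $L$ and then $\delta$ proves Eq. (19).

The choice is uniform over compact parameter ranges. It depends neither on the background charges nor on the size and wiring of the circuit.

### E. Logic independent of background charge

Fix the temperature interval and the spread $B$. By Eqs. (6) and (7), we can choose $V_b$ and the nominal ratio $R_1/R_2$ so that $|c_1|\ge2b_0>0$ over the whole parameter range. Let $\Lambda$ bound $|F'|$ there, and let $\gamma_-\le\gamma_j\le\gamma_+$.

Require $\langle|\Theta(\xi)-\xi|\rangle\le b_0/\Lambda$. This leaves a nonzero margin for the clock-gate capacitance and the flyback time. Equation (18) then gives

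$$|b(\phi;0)|\ge b_0,\qquad|b(\phi;\{A_j\})-b(\phi';0)|\le\Lambda\Big(|\phi-\phi'|+\sum_jA_j\Big). \tag{20}$$

Divide nine rationally independent clock frequencies into three groups of three. A bit is carried by the three tones of one group. It is "0" if all three amplitudes $|\zeta|$ are at most $U_L$, and "1" if all are at least $U_H$. We set

$$U_L=\frac{b_0}{24\Lambda\gamma_+},\qquad U_H=\frac{Zb_0}2,\qquad d=\frac{b_0}{4\Lambda}.$$

A gate consists of three cells, one for each clock of its group. Every cell receives all six tones of two input bits, which belong to the other two groups.

*Both inputs are "0" throughout $[t-t_d,t]$.* By Eq. (20), the function $b$ in Eq. (19) stays within $\Lambda(d+6\gamma_+U_L)=b_0/2$ of $b(\phi_0(t);0)$. Hence

$$|\zeta(t)|\ge2U_H-\varepsilon.$$

*One input is "1" throughout $[t-t_d,t]$.* We use the classical bound $|J_0(x)|\le\min(1,\sqrt{2/\pi|x|})$. Cauchy–Schwarz and Parseval give $\sum_{l\ne0}|c_l|\le2\Lambda$. Whatever the other input does, Eqs. (18) and (19) imply

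$$|\zeta(t)|\le4Z\Lambda\Big(\frac4{\pi\gamma_-Zb_0}\Big)^{3/2}+\varepsilon.$$

The first term decreases as $Z^{-1/2}$, which is the reason for using three tones. Choose $Z$ so that this term is at most $U_L/4$ and $U_H>U_L$. Then take $\varepsilon=U_L/4$. The output amplitudes exceed $3U_H/2$ in the first case and are at most $U_L/2$ in the second. This is a level-restoring NOR gate for every $\phi_0$.

Grounding one input gives an inverter. To realize an arbitrary circuit, let every NOR gate accept groups 1 and 2 and emit group 3. Follow it by the inverter pairs $3\to2\to1$ and $3\to1\to2$, which make its value available in both input groups. The resulting unit has 15 SETs and delay $3t_d$. Correct operation at any depth follows by induction.

Cross-coupled units also store a bit. Once their state has been consistent for a time $t_d$, the continuous envelopes remain strictly inside their ranges, so there can be no first moment of failure. This completes the proof of the second result.

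### F. A NOR gate with one transistor

If the parameters are well controlled, one tone per bit and three clocks suffice. With an ideal sawtooth and equal signal gates, Eq. (18) reduces exactly to $b=c_1e^{i\phi}J_0(A_1)J_0(A_2)$. For steady amplitudes $A=\gamma|\zeta|$, up to the error $\gamma\varepsilon$,

$$A_{\rm out}=K\,|J_0(A_1)J_0(A_2)|,\qquad K=2\gamma Z|c_1|. \tag{21}$$

Let "0" mean $A\le0.47$. Let "1" mean $2.10\le A\le2.75$, where $|J_0|<0.167$. Allow $2.40\le K\le2.74$, an error $\gamma\varepsilon\le0.01$, and a drift of $0.05e$ per $t_d$. By Eq. (19), two zeros give an output between

$$2.40\,(1-0.47^2/4)^2\cos(0.05\pi)-0.01>2.10$$

and $2.75$. An input "1" gives at most $2.74\times0.167+0.01<0.47$. The levels are therefore reproduced.

In the staircase limit,

$$K=\frac Z{R_1}\,\frac{C_g}{C_\Sigma}\,\frac{4\pi^2\theta}{\sinh2\pi^2\theta}.$$

For three gates of capacitance $C/2$ at the limiting temperature (1), the required filter gain is $Z\approx15R_1$.

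## VI. Conclusion

The limits $0.026\,e^2/C$ and $0.1e$ are properties of a particular inverter. For dc networks of SETs, the first is replaced by the asymptotically sharp law (2). With swept gates and amplitude coding, the second disappears, and a fixed number of transistors per gate suffices at any temperature.

These results do not provide an ultradense technology. The stack needs large bias and tuned offsets. The clocked family needs accurate filters with a very wide range of element values, and their gain grows exponentially with temperature. A sudden jump of a background charge can disturb its cell for a time $t_d$, so stored bits would need redundancy.

Like Eq. (1), our results neglect the fluctuations of the large nodes. Multiplying the node capacitances by $\lambda$ and slowing the clocks by the same factor leaves the lumped equations unchanged. By the usual estimate it reduces the thermal and shot-noise voltages as $\lambda^{-1/2}$. We have not derived error rates at finite $\lambda$.
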